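# Optimal Entailment Testing for Level-Synchronized Tree Automata and Verification of Parameterized Quantum Circuits

Claude

*Autonomous unpublished manuscript*

Level-synchronized tree automata (LSTAs) represent sets of quantum states, and circuit verification with them rests on a language inclusion test. This test is known to be **EXPSPACE**-complete, with an upper bound exponential in the product of the two automata sizes. We determine its true cost. For automata with $n$ and $m$ states and $W=\min(n,m)$, the worst-case height of a smallest counterexample is $2^{(n+W^m)^{1+o(1)}}$ as $W\to\infty$. Inclusion is decidable in space polynomial in the input times $2^{O(m\log W)}$, and this factor cannot be lowered to $2^{o(m\log m)}$. We then extend the upper bound, with $W=m$, to synchronized *weighted* tree automata on the left-hand side, both exactly and up to a global scalar. Consequently, Hoare triples with LSTA pre- and postconditions are decidable for every parameterized circuit family given by weighted transducers, including the Hadamard layer $\mathrm H^{\otimes h}$. This problem is **EXPSPACE**-complete, even for one fixed pair of conditions.

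## 1 INTRODUCTION

A quantum algorithm is usually a family of circuits, one for each number of qubits, and one would like to verify all its members at once. Abdulla et al. [1] introduced *level-synchronized tree automata* (LSTAs) to describe the sets of states in a Hoare triple $\{\mathsf P\}\,C\,\{\mathsf Q\}$. Their method pushes $\mathsf P$ through the gates of $C$ and tests whether the resulting language is included in that of $\mathsf Q$.

They proved that LSTA inclusion is **PSPACE**-hard and in **EXPSPACE** [1, Theorem 15]. Blondin et al. [4, Theorem 12] recently proved **EXPSPACE**-hardness. Two issues remain. First, for automata with $n$ and $m$ states, the upper bound searches a graph with up to $2^{n+2^{nm}}$ vertices. It is thus exponential in space even for a fixed postcondition. Second, the test applies only if the output states form an LSTA language, which fails for very simple families [1, Section 8.3].

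*Example 1.* The layer $\mathrm H^{\otimes h}$ maps a basis state $|a\rangle$ to $2^{-h/2}\sum_y(-1)^{a\cdot y}|y\rangle$. As $h$ varies, infinitely many amplitudes occur, so no LSTA accepts the outputs. Up to a scalar, however, they are described by an LSTA with two states $q_+,q_-$ and root $q_+$. It has transitions $q_\pm\to x(q_\pm,q_\pm)$, $q_\pm\to x(q_\pm,q_\mp)$, and $q_\pm\to\pm1$, under three respective choices. We want to decide triples with such postconditions. □

*The cost of entailment.* Put $W=\min(n,m)$. In Section 3, we replace the graph above by one with at most
$$(n+1)^n\cdot2^{(W+1)^m}$$
vertices (Theorem 5). Hence inclusion in a fixed LSTA is in **PSPACE**. The bound is tight in the second exponent, whatever the relative sizes of $n$ and $m$ (Theorem 7). We also prove an unconditional lower bound on space (Theorem 8).

*Weighted automata on the left.* Outputs such as those of Example 1 are captured by *synchronized weighted tree automata* (SWTAs), but inclusion between two SWTAs is undecidable [2]. In Section 4, we show that inclusion of an SWTA in an LSTA is decidable, exactly or up to a scalar. The space needed is again exponential only in the number of states of the LSTA (Theorem 13). The key step is a bound on the height of counterexamples that holds over any field and does not depend on the weights (Theorem 12).

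*Parameterized verification.* In Section 5, we conclude that Hoare triples for circuit families given as lists of weighted transducers are **EXPSPACE**-complete. Either the postcondition alone or the circuit alone can cause this hardness, while the precondition alone cannot (Theorem 14).

## 2 PRELIMINARIES

We write $[k]=\{1,\dots,k\}$. Logarithms are binary. In complexity statements, $s$ is the length of the input.

### 2.1 Trees and Vectors

Trees are finite and binary, over an alphabet of *internal* symbols (rank 2) and *leaf* symbols (rank 0). Nodes are words over $\{0,1\}$, and *level* $i$ consists of the nodes of length $i$. The *width* of a tree is the largest number of distinct subtrees rooted on one level.

Let $K$ be a field. A *vector* of height $h$ is a tree whose leaves all lie on level $h$ and carry elements of $K$, and in which each level $i<h$ carries a single internal symbol. Vectors with the same internal symbols are added and scaled leaf by leaf. For $K\subseteq\mathbb C$, a nonzero vector of height $h$ is an $h$-qubit state up to normalization.

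### 2.2 Level-Synchronized Tree Automata

An LSTA $\mathcal A$ has a nonempty finite set of states, some of which are *roots*. Its transitions have the form $q\to f(q_0,q_1)$ or $q\to a$. Each transition is labeled by a nonempty finite set of *choices*, and transitions leaving the same state have disjoint labels [1]. So a state $q$ and a choice $c$ determine at most one right-hand side, written $\delta(q,c)$.

A tree is accepted if there are choices $c_0,c_1,\dots$ and an assignment of states to nodes such that the top node has a root state and the following holds. If a node on level $i$ has state $q$, then $\delta(q,c_i)$ is defined and gives the symbol of the node and the states of its children. We write $\mathcal L(\mathcal A)$ for the set of accepted trees and $|\mathcal A|$ for the number of states.

The subtree at a node on level $i$ is determined by its state and $c_i,c_{i+1},\dots$. This gives the following property, used in [1, 4].

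**Lemma 2.** *In an accepting run, nodes on the same level with the same state have equal subtrees. Hence trees in $\mathcal L(\mathcal A)$ have width at most $|\mathcal A|$.*

### 2.3 Computations as Words

Our lower bounds use a standard encoding. Fix a deterministic Turing machine $M$ that works between end markers $\vdash,\dashv$, which it neither overwrites nor crosses. Halting configurations repeat forever. For an input $z$ and $N\ge|z|+4$, write each configuration as a word $\diamond\vdash\cdots\dashv\diamond$ of length $N$ over a fixed alphabet $\Theta$. The symbol under the head also carries the control state. Initially, the tape holds $z$ padded with blanks.

Let $\theta_1\theta_2\cdots$ be the concatenation of the successive configurations. There is a function $\mathrm{next}$, depending only on $M$, with $\theta_{i+N}=\mathrm{next}(\theta_{i-1},\theta_i,\theta_{i+1})$ for $i\ge2$. A word $u\in\Theta^*$ is *valid* if

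- **(V1)** it starts with $\theta_1\cdots\theta_{N+1}$,
- **(V2)** $u_{i+N}=\mathrm{next}(u_{i-1},u_i,u_{i+1})$ for all $2\le i\le|u|-N$, and
- **(V3)** some symbol of $u$ carries an accepting state.

A valid word exists iff $M$ accepts $z$ on this tape. Its length is then at least the running time. Every language in $\mathbf{DSPACE}(2^{|z|})$ is decided by such a machine for all $N\ge2^{|z|}+4$. By padding, this class contains an **EXPSPACE**-complete language.

## 3 ENTAILMENT TESTING

Throughout this section, $n=|\mathcal A|$, $m=|\mathcal B|$, and $W=\min(n,m)$. A *counterexample* is a tree in $\mathcal L(\mathcal A)\setminus\mathcal L(\mathcal B)$.

### 3.1 Reading a Tree Level by Level

The algorithm of [1] tracks relations between the states of $\mathcal A$ and $\mathcal B$. We instead relate each automaton to the distinct subtrees of the current level. By Lemma 2, these relations are functions.

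*Definition 3.* A *slice* $\sigma\colon k\to k'$ is an injective map on $[k]$, $k\ge1$, whose values are leaf symbols or terms $f(a_0,a_1)$ with $f$ internal and $a_0,a_1\in[k']$. Every element of $[k']$ must occur in some term. A *slicing* is a sequence $\sigma_0\cdots\sigma_h$ with $\sigma_i\colon k_i\to k_{i+1}$, $k_0=1$, and $k_{h+1}=0$.

A slicing defines trees $t_{i,a}$, for $a\in[k_i]$, from the bottom up. If $\sigma_i(a)$ is a leaf symbol, then $t_{i,a}$ is that leaf. If $\sigma_i(a)=f(a_0,a_1)$, then $t_{i,a}=f(t_{i+1,a_0},t_{i+1,a_1})$. The slicing *denotes* $t_{0,1}$, a tree of height $h$.

By injectivity and induction, $t_{i,1},\dots,t_{i,k_i}$ are pairwise distinct. They are exactly the subtrees rooted on level $i$. Conversely, numbering the distinct subtrees on each level gives a slicing of any tree.

A *placement* of $\mathcal B$ of size $k$ is a partial map $g$ from its states onto $[k]$. For $\sigma\colon k\to k'$, write $g\xrightarrow{\sigma}g'$ if there is a choice $c$ such that every $q\in\operatorname{dom}g$ satisfies one of the following:

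- $\delta(q,c)=\sigma(g(q))$ is a leaf symbol;
- $\delta(q,c)=f(q_0,q_1)$ and $\sigma(g(q))=f(g'(q_0),g'(q_1))$.

We require $\operatorname{dom}g'$ to consist exactly of the states $q_0,q_1$ arising here. Then $g'$ is a placement of size $k'$. The *initial* placements are $\{r\mapsto1\}$ for the roots $r$. Let $G_{\mathcal B}(\sigma_0\cdots\sigma_{i-1})$ be the set of placements reachable from initial ones by reading $\sigma_0\cdots\sigma_{i-1}$.

**Lemma 4.** *The tree denoted by a slicing $\sigma_0\cdots\sigma_h$ is in $\mathcal L(\mathcal B)$ iff $G_{\mathcal B}(\sigma_0\cdots\sigma_h)\ne\emptyset$.*

*Proof.* Given an accepting run, put $g_i(q)=a$ if $q$ labels a node on level $i$ with subtree $t_{i,a}$. This is well defined by Lemma 2 and the distinctness of the $t_{i,a}$. The choice on level $i$ witnesses $g_i\xrightarrow{\sigma_i}g_{i+1}$.

Conversely, let $g_0,\dots,g_{h+1}$ be a path from an initial placement, witnessed by $c_0,\dots,c_h$. By downward induction on $i$, each $q\in\operatorname{dom}g_i$ generates $t_{i,g_i(q)}$ under $c_i,\dots,c_h$. The case $i=0$ gives an accepting run. □

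### 3.2 The Upper Bound

**Theorem 5.** *If $\mathcal L(\mathcal A)\not\subseteq\mathcal L(\mathcal B)$, there is a counterexample of height less than $(n+1)^n2^{(W+1)^m}$. Inclusion is decidable in space $s^{O(1)}(W+1)^{2m}$.*

*Proof.* Consider the graph whose vertices are pairs $(g,G)$, where $g$ is a placement of $\mathcal A$ and $G$ is a set of placements of $\mathcal B$ of the same size as $g$. There is an edge $(g,G)\to(g',G')$ if, for some slice $\sigma$, we have $g\xrightarrow{\sigma}g'$ and $G'$ is the set of $\sigma$-successors of $G$.

A *source* pairs an initial placement of $\mathcal A$ with the set of all initial placements of $\mathcal B$. The *target* pairs the empty map with the empty set. By Lemma 4, a counterexample of height $h$ exists iff some path with $h+1$ edges leads from a source to the target.

There are at most $(n+1)^n$ placements $g$, each of size at most $n$. Placements are surjective, so those of $\mathcal B$ have size at most $m$. Thus every member of $G$ is a partial map into $[W]$, and there are at most $(W+1)^m$ such maps. This bounds the number of vertices, and hence the length of a shortest path.

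A vertex can be stored, and a successor guessed, in space $s^{O(1)}(W+1)^m$. Savitch's theorem completes the proof. □

### 3.3 Matching Lower Bounds

The factor $W^m$ arises because a state of $\mathcal B$ can stand for any of $W$ subtrees. The next construction uses such states as registers.

**Lemma 6.** *Fix $M$. Given $z$ and integers $b\ge2$, $k\ge1$ with $N=b^k\ge|z|+4$, one can build, in time polynomial in $|z|+b+k$, LSTAs $\mathcal A_b$ and $\mathcal B$ such that:*

1. *$\mathcal A_b$ depends only on $M$ and $b$, and it has $b+O(1)$ states;*
2. *$\mathcal B$ has $k+b+O(\log(|z|+b+k))$ states;*
3. *a counterexample exists iff a valid word exists, and the height of every counterexample is at least the length of some valid word;*
4. *all accepted trees are integer vectors with rightmost leaf $1$.*

*Proof.* ⟨The left automaton⟩ Let $\Gamma=\{0,\dots,b-1\}\uplus\Theta$, and identify the symbols of $\Theta$ with further integers. For $a\in\Gamma^h$, let $\mathrm{comb}(a)$ be the vector of height $h$ with value $a_i$ at all leaves $1^{i-1}0y$ and value $1$ at $1^h$. We say that a state $q$ *loops* if it has the transition $q\to x(q,q)$.

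The automaton $\mathcal A_b$ has a root $\mathsf{sp}$ and states $\mathsf{con}_\gamma$ for $\gamma\in\Gamma$. Under the choice $\gamma$, we have $\mathsf{sp}\to x(\mathsf{con}_\gamma,\mathsf{sp})$, and all $\mathsf{con}$ states loop. Under one more choice, $\mathsf{sp}\to1$ and $\mathsf{con}_\gamma\to\gamma$. So $\mathcal A_b$ accepts exactly the combs.

⟨A register automaton⟩ Encode $u\in\Theta^*$ as a sequence $\mathrm{enc}(u)$ of *blocks*. Block $i$ consists of the $k$-digit base-$b$ *address* $(i-1)\bmod N$, least significant digit first, followed by $u_i$.

We build a nondeterministic word automaton $R$ with $k$ registers that accepts exactly the words not of the form $\mathrm{enc}(u)$ with $u$ valid. Each transition consumes one letter and does one of three things:

- it *reads* a specified letter $\gamma$;
- it *loads* the letter into register $j$, without the control seeing it;
- it *tests* a specified letter $\gamma$ against register $j$, which requires both the letter and the register to be $\gamma$.

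One branch of $R$ uses no registers. It looks for a wrong block format, a nonzero first address, a wrong increment, or a violation of (V1) or (V3). For an increment, it guesses a digit position and remembers the digit and the carry. For (V1), it recognizes block $N+1$ as the second block with address $0$.

The other branch looks for a violation of (V2). It guesses a block $i\ge2$, loads its address, and remembers $u_{i-1},u_i,u_{i+1}$. It then guesses a later block $i'$ and tests its address against the registers. It also checks that exactly one of the blocks $i+1,\dots,i'$ has address $0$. On a word $\mathrm{enc}(u)$, these checks force $i'=i+N$. The branch accepts if $u_{i'}\ne\mathrm{next}(u_{i-1},u_i,u_{i+1})$.

The control of $R$ has size polynomial in $|z|+b+k$. On every accepting path of the control, each register is either untouched, or loaded once and later tested once. Name the control states by words $p=p_1\cdots p_r$ of $r=O(\log(|z|+b+k))$ bits, with initial state $0^r$.

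⟨The right automaton⟩ The states of $\mathcal B$ are $\mathsf{con}_\gamma$ for $\gamma\in\Gamma$, $\mathsf{reg}_j$ for $j\in[k]$, $\mathsf{bit}_{i,0}$ and $\mathsf{bit}_{i,1}$ for $i\in[r]$, and $\mathsf{sp}_0,\dots,\mathsf{sp}_r,\mathsf{sp}_\top$. The root is $\mathsf{sp}_0$. The choices and transitions are as follows.

- **init:** $\mathsf{sp}_{i-1}\to x(\mathsf{bit}_{i,0},\mathsf{sp}_i)$ for $i\in[r]$. All $\mathsf{bit}_{i,0}$ loop.
- **free$_\gamma$:** $\mathsf{sp}_\top\to x(\mathsf{con}_\gamma,\mathsf{sp}_\top)$. If $\gamma\ne0$, also $\mathsf{sp}_i\to x(\mathsf{con}_\gamma,\mathsf{sp}_\top)$ for $i<r$. All $\mathsf{bit}_{i,0}$ loop.
- **stop:** $\mathsf{sp}_\top\to1$, $\mathsf{sp}_i\to1$ for $i<r$, and all $\mathsf{bit}_{i,0}\to0$.
- **a transition $\tau$ of $R$ from $p$ to $p'$:** $\mathsf{bit}_{i,p_i}\to x(\mathsf{bit}_{i,p'_i},\mathsf{bit}_{i,p'_i})$ for all $i$. If $\tau$ loads register $j$, then $\mathsf{sp}_r\to x(\mathsf{reg}_j,\mathsf{sp}_r)$. If $\tau$ reads or tests $\gamma$, then $\mathsf{sp}_r\to x(\mathsf{con}_\gamma,\mathsf{sp}_r)$. If $\tau$ tests $\gamma$ against register $j$, then $\mathsf{reg}_j\to x(\mathsf{con}_\gamma,\mathsf{con}_\gamma)$. All other $\mathsf{reg}$ states loop.
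- **end$_p$, for accepting $p$:** $\mathsf{sp}_r\to1$, and $\mathsf{bit}_{i,p_i}\to0$ for all $i$.

In addition, $\mathsf{con}_\gamma\to\gamma$ under stop and end$_p$, and $\mathsf{con}_\gamma$ loops under all other choices.

⟨Correctness⟩ The $\mathsf{bit}$ states generate only zero vectors. Runs that never reach $\mathsf{sp}_r$ generate exactly the combs of words that do not start with $0^r$.

Every other run starts with $r$ choices init. From then on, the $\mathsf{bit}$ states on each level spell one control state. So the remaining choices must form an accepting path of the control, followed by the matching end$_p$. A read or a test of $\gamma$ attaches a constant-$\gamma$ subtree to the rightmost branch. A load attaches a subtree generated by $\mathsf{reg}_j$, and this subtree is constant with the value used in the later test. Thus these runs generate exactly the trees $\mathrm{comb}(0^ra)$ with $a$ accepted by $R$.

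The counterexamples are therefore the trees $\mathrm{comb}(0^r\mathrm{enc}(u))$ with $u$ valid. □

Let $H(n,m)$ be the maximum of the least height of a counterexample, over all non-included pairs of LSTAs with at most $n$ and $m$ states.

**Theorem 7.** *As $W=\min(n,m)\to\infty$,*
$$\log H(n,m)=(n+W^m)^{1+o(1)}.$$
*In particular, $\log\log H(m,m)=(1+o(1))\,m\log m$.*

*Proof.* The upper bound is Theorem 5.

For the term $W^m$, let $M$ count in binary through its whole tape and then accept. On the empty input, it makes at least $2^{N-4}$ steps. For a large enough constant $c$, put
$$b=\lfloor\min(n-c,\ m/\log m)\rfloor,\qquad k=m-b-\lceil c\log m\rceil .$$
The automata of Lemma 6 then have at most $n$ and $m$ states. Since $k=(1-o(1))m$ and $\log b\ge(1-o(1))\log W$, we get $\log H(n,m)\ge b^k-4\ge W^{(1-o(1))m}$.

For the term $n$, take the right automaton in the proof of Lemma 6, with $R$ a path of $2^r$ states that reads only $0$ and accepts at its end. Keep only $\mathsf{con}_0$, the $\mathsf{bit}$ states, and $\mathsf{sp}_0,\dots,\mathsf{sp}_r$, and delete the choices free$_\gamma$ and stop. This LSTA has $3r+2$ states and accepts a single tree, of height at least $2^r$. Comparing it with an LSTA without transitions gives $\log H(n,m)\ge n/3-O(1)$. □

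**Theorem 8.** *No algorithm decides LSTA inclusion in space $s^{O(1)}2^{o(m\log m)}$. Moreover, inclusion is **EXPSPACE**-hard for a fixed $\mathcal A$, and it is in **PSPACE** for every fixed $\mathcal B$.*

*Proof.* By the space hierarchy theorem, some language is in $\mathbf{DSPACE}(2^L)$ but not in $\mathbf{DSPACE}(2^{L/2})$, where $L=|z|$. Apply Lemma 6 with $b=k=\lceil2L/\log L\rceil$. For large $L$, we have $b^k\ge2^L+4$, $s=L^{O(1)}$, and $m\log m=O(L)$. The supposed algorithm would decide the language in space $2^{o(L)}$, a contradiction.

For the second claim, apply Lemma 6 to an **EXPSPACE**-complete language with $b=2$ and $k=L+3$. The third follows from Theorem 5. □

## 4 ENTAILMENT WITH A WEIGHTED LEFT-HAND SIDE

### 4.1 Synchronized Weighted Tree Automata

We present the model of [2] in matrix notation and allow arbitrary leaf values. A *form* over a set $Q$ is a formal $K$-linear combination of a subset of $Q$, called its *support*. Zero coefficients are allowed.

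*Definition 9.* An SWTA $\mathcal A$ over $K$ consists of a set $Q$ of $d$ states, a root form $u$, and finite sets of *inner choices* and *leaf choices*. Each inner choice $c$ carries an internal symbol $f_c$ and assigns a pair of forms (left and right) to some of the states. Each leaf choice $e$ assigns a value in $K$ to some of the states.

Let $M_{c,0}$ and $M_{c,1}$ be the $d\times d$ matrices whose rows are the left and right forms of $c$. Let $\eta_e$ be the column of values of $e$. Missing entries are zero.

For a word $\alpha$ of inner choices, we define its set $\mathrm{Act}(\alpha)$ of *active* states. For the empty word, it is the support of $u$. The set $\mathrm{Act}(\alpha c)$ is defined if $c$ assigns forms to all states of $\mathrm{Act}(\alpha)$, and it is then the union of their supports. A word $w=c_1\cdots c_he$ is *admissible* if $\mathrm{Act}(c_1\cdots c_h)$ is defined and $e$ assigns a value to all its states. Such a word generates the vector $T_w$ with level symbols $f_{c_1},\dots,f_{c_h}$ and leaves
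$$T_w(x_1\cdots x_h)=u\,M_{c_1,x_1}\cdots M_{c_h,x_h}\,\eta_e .$$
The language $\mathcal L(\mathcal A)$ is the set of these vectors.

The vectors that an LSTA accepts from one root form the language of an SWTA with the same states. Its inner choices are pairs of a choice and an internal symbol, and its forms are single states. Several roots can be treated one at a time.

Let $\mathcal B$ be an LSTA with $m$ states and a set $\Lambda\subseteq K$ of $\ell$ leaf symbols. Call a vector *bad* if it is nonzero and is not a scalar multiple of a tree in $\mathcal L(\mathcal B)$. We write $\mathcal A\sqsubseteq\mathcal B$, *inclusion up to scaling*, if $\mathcal L(\mathcal A)$ contains no bad vector.

**Lemma 10.** *Exact inclusion reduces in polynomial time to inclusion up to scaling. The reduction adds two states to each automaton and at most one leaf symbol, and it increases the heights of counterexamples by one.*

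*Proof.* Split every choice of $\mathcal B$ into one copy for each internal symbol and one copy for leaves. Keep a transition only under the copies that match it. The automaton now accepts exactly the vectors in $\mathcal L(\mathcal B)$.

To both automata, add a state that reproduces itself under every inner choice and has value $1$ under every leaf choice. Add also a new root whose children are an old root and this state. Each vector $T$ is thereby replaced by $x(T,\mathbf 1)$, where $\mathbf 1$ is $T$ with all leaves set to $1$. Finally, $x(T,\mathbf 1)=\lambda\,x(T',\mathbf 1)$ holds iff $\lambda=1$ and $T=T'$. □

### 4.2 A Bound on the Height of Counterexamples

An SWTA can reach infinitely many row vectors, so the pigeonhole argument of Theorem 5 does not apply. We combine it with the triangular criterion of the polynomial method [3].

**Lemma 11.** *Let $z_1,\dots,z_t\in K^D$, and let $P_1,\dots,P_t$ be polynomials of degree at most $E$. If $P_j(z_j)\ne0$ for all $j$, and $P_j(z_i)=0$ whenever $i<j$, then $t\le\binom{D+E}{D}$.*

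*Proof.* Evaluate a nontrivial combination $\sum_ja_jP_j$ at $z_i$, where $i$ is least with $a_i\ne0$. The result is $a_iP_i(z_i)\ne0$. So the $P_j$ are linearly independent in a space of dimension $\binom{D+E}{D}$. □

**Theorem 12.** *Over any field, if $\mathcal A\not\sqsubseteq\mathcal B$, then $\mathcal L(\mathcal A)$ contains a bad vector of height less than $2^S$, where*
$$S=(m+1)^m+O\big(d(d+m^2)\log(\ell+2)\big).$$

*Proof.* Let $w=c_1\cdots c_he$ be a shortest admissible word for which $T=T_w$ is bad. For $0\le i\le h$, put $\alpha_i=c_1\cdots c_i$ and $\beta_i=c_{i+1}\cdots c_he$. For a node $x$ on level $i$, put $r(x)=uM_{c_1,x_1}\cdots M_{c_i,x_i}$.

For a row $r\in K^d$, let $\Phi_i(r)$ be the vector of height $h-i$ with level symbols $f_{c_{i+1}},\dots,f_{c_h}$ and leaves
$$\Phi_i(r)(y)=r\,M_{c_{i+1},y_1}\cdots M_{c_h,y_{h-i}}\,\eta_e .$$
The map $\Phi_i$ is linear, and the subtree of $T$ at a node $x$ on level $i$ is $\Phi_i(r(x))$.

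Suppose $i<j$ and $\mathrm{Act}(\alpha_i)=\mathrm{Act}(\alpha_j)$. Then $\alpha_i\beta_j$ is admissible and shorter than $w$. Hence
$$T_{ij}:=T_{\alpha_i\beta_j}\ \text{ is not bad.}\tag{1}$$
The subtree of $T_{ij}$ at a node $x$ on level $i$ is $\Phi_j(r(x))$.

We will label the levels $0,\dots,h$ and use Lemma 11 to bound the number of levels with any one label.

⟨Case 1: $T$ has width greater than $m$⟩ Choose nodes $x_0,\dots,x_m$ with distinct subtrees on some level $i^*$. For $a<b$, choose $y_{ab}$ with $T(x_ay_{ab})\ne T(x_by_{ab})$. This marks $p=\binom{m+1}{2}$ pairs $(v,v')$ of leaves.

Label level $i$ by $\mathrm{Act}(\alpha_i)$ and by whether $i\le i^*$. Write $v_{\le i}$ for the first $i$ bits of $v$, and $v_{>i}$ for the rest. Let $z_i\in K^{2pd}$ list the rows $r(v_{\le i})$ and $r(v'_{\le i})$ for all marked pairs. For a point $z$ with corresponding components $z^v,z^{v'}$, define
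$$P_j(z)=\prod_{(v,v')}\Big(\Phi_j(z^{v})(v_{>j})-\Phi_j(z^{v'})(v'_{>j})\Big).$$
Then $P_j(z_j)\ne0$.

Let $i<j$ have the same label, and suppose $P_j(z_i)\ne0$. Delete bits $i+1,\dots,j$ from the marked leaves. These bits lie either all within the prefixes $x_a$ or all within the suffixes $y_{ab}$. We therefore obtain $m+1$ nodes on one level of $T_{ij}$, and each factor of $P_j(z_i)$ shows that two of them have different subtrees. By Lemma 2, $T_{ij}$ is bad, contradicting (1).

Thus $P_j(z_i)=0$. Lemma 11 gives
$$h+1\le2^{d+1}\binom{2pd+p}{p}\le2^{d+1}(6d+3)^{m^2}.$$

⟨Case 2: $T$ has width at most $m$⟩ Fix a slicing $\sigma_0\cdots\sigma_h$ of $T$, with sizes $k_i$ and subtrees $t_{i,a}$. Label level $i$ by
$$\big(\mathrm{Act}(\alpha_i),\ k_i,\ G_{\mathcal B}(\sigma_0\cdots\sigma_{i-1})\big).$$
There are at most $2^d\,m\,2^{(m+1)^m}$ labels. Fix one of them, let $k$ be its size component, and consider only the levels with this label.

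For $i<j$, the sequence $\sigma_0\cdots\sigma_{i-1}\sigma_j\cdots\sigma_h$ is a slicing. It denotes the vector $T^{ij}$ obtained from $T$ by replacing every subtree $t_{i,a}$ on level $i$ with $t_{j,a}$. This vector has the same set of leaf values as $T$, so it is nonzero. Multiplication by $\lambda\ne0$ changes only the last slice. By Lemma 4 and the equality of the labels, $\lambda T^{ij}\in\mathcal L(\mathcal B)$ iff $\lambda T\in\mathcal L(\mathcal B)$. Hence
$$\text{every nonzero multiple of }T^{ij}\text{ is bad.}\tag{2}$$

*The points.* For a node $x$ on level $i$, let $\kappa(x)$ be the index $a$ for which its subtree is $t_{i,a}$. Choose nodes $x_{i,1},\dots,x_{i,k}$ on that level with $\kappa(x_{i,a})=a$. Among the differences $r(x)-r(x_{i,\kappa(x)})$, choose $\Delta_{i,1},\dots,\Delta_{i,d}$ that span all of them, with repetitions if necessary. Put
$$z_i=\big(r(x_{i,1}),\dots,r(x_{i,k}),\Delta_{i,1},\dots,\Delta_{i,d}\big)\in K^D,\qquad D=(k+d)d.$$
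Let $\Psi_j$ apply $\Phi_j$ to each of the $k+d$ components. Then
$$\Psi_j(z_j)=(t_{j,1},\dots,t_{j,k},0,\dots,0).$$

*The polynomials.* Each scalar coordinate of $\Psi_j$ is a linear form on $K^D$. Choose coordinates $\xi_1,\dots,\xi_D$ that span all of them. Since $T$ is nonzero, we can also choose a coordinate $\xi_0$ with $\xi_0(z_j)\ne0$. It belongs to one of the first $k$ components. Put $\mu_t=\xi_t(z_j)/\xi_0(z_j)$ and
$$R=\{(a-b)/c\ :\ a,b,c\in\Lambda\cup\{0\},\ c\ne0\},$$
$$P_j=\xi_0\prod_{t=1}^{D}\ \prod_{\mu\in R\setminus\{\mu_t\}}(\xi_t-\mu\,\xi_0).$$
Then $P_j(z_j)\ne0$ and $\deg P_j\le D(|R|+1)$.

*Vanishing.* Let $i<j$, and suppose $P_j(z_i)\ne0$. The number $\xi_0(z_i)$ is a nonzero leaf of $T_{ij}$. By (1), $T_{ij}$ is therefore a multiple of a tree with leaves in $\Lambda$.

Each $\xi_t(z_i)$ is a leaf of $T_{ij}$ or a difference of two leaves. So $\xi_t(z_i)/\xi_0(z_i)\in R$. No factor of $P_j$ vanishes at $z_i$, so this ratio equals $\mu_t$. Since $\xi_1,\dots,\xi_D$ span all coordinates,
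$$\Psi_j(z_i)=\lambda\,\Psi_j(z_j),\qquad\text{where }\lambda=\xi_0(z_i)/\xi_0(z_j)\ne0.$$
The last $d$ components show that $\Phi_j$ annihilates all differences on level $i$. The first $k$ components then give, for every node $x$ on level $i$,
$$\Phi_j(r(x))=\Phi_j\big(r(x_{i,\kappa(x)})\big)=\lambda\,t_{j,\kappa(x)} .$$
Thus $T_{ij}=\lambda T^{ij}$, contradicting (1) and (2).

So $P_j(z_i)=0$ for $i<j$. By Lemma 11 and $|R|\le\ell(\ell+1)^2$, the label occurs at most
$$\binom{D(|R|+2)}{D}\le\big(3(|R|+2)\big)^D\le(\ell+2)^{4d(d+m)}$$
times. Multiplying by the number of labels proves the bound. □

The term $(m+1)^m$ is optimal up to a factor $1+o(1)$ in its exponent. Indeed, by item 4 of Lemma 6, exact and scaled inclusion coincide on the instances constructed there.

### 4.3 The Decision Procedure

Now let $K=\mathbb Q(\omega)$. The input specifies $K$ by the list of coefficients of the minimal polynomial $\pi\in\mathbb Z[X]$ of an algebraic integer $\omega$. Elements of $K$ are lists of rational coefficients in binary. This covers the cyclotomic amplitudes used in [1].

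**Theorem 13.** *For an SWTA $\mathcal A$ and an LSTA $\mathcal B$ with $m$ states, both $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$ and $\mathcal A\sqsubseteq\mathcal B$ are decidable in space $s^{O(1)}(m+1)^{2m}$.*

*Proof.* Since $(m+3)^{m+2}=O(m^2)(m+1)^m$, Lemma 10 lets us consider only $\sqsubseteq$. Multiply all numbers in both automata by a common denominator. This rescales each tree by a nonzero factor, so we may assume that all numbers lie in $\mathbb Z[\omega]$.

⟨Passing to a finite field⟩ A prime $p$ and a monic irreducible factor $\pi_1$ of $\pi$ modulo $p$ define a homomorphism $\varphi\colon\mathbb Z[\omega]\to F=\mathbb F_p[X]/(\pi_1)$. Call $\varphi$ *faithful* if it maps no nonzero element of $\Lambda$ to zero. Apply $\varphi$ to all numbers in the automata, keeping the supports. The admissible words do not change. We claim that
$$\mathcal A\not\sqsubseteq\mathcal B\iff\varphi\mathcal A\not\sqsubseteq\varphi\mathcal B\ \text{ for some faithful }\varphi\text{ with }\log p=O(S+\log s).$$

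Suppose first that $\mathcal A\sqsubseteq\mathcal B$ and that $\varphi$ is faithful. A nonzero $T\in\mathcal L(\mathcal A)$ is a multiple of some $T'\in\mathcal L(\mathcal B)$. For a leaf $y$ with $T'(y)\ne0$, we have $T'(y)\,T=T(y)\,T'$. Applying $\varphi$ shows that $\varphi T$ is a multiple of $\varphi T'$. Hence $\varphi\mathcal A\sqsubseteq\varphi\mathcal B$.

Conversely, let $T$ be a bad vector given by Theorem 12. Let $V$ be its set of leaf values if there are at most $m$ of them, and any $m+1$ of these values otherwise. Put $Z=\{0\}\cup\Lambda\cup V\cup\Lambda V$, where $\Lambda V$ is the set of pairwise products.

Let $\zeta$ be the product of all nonzero differences of elements of $Z$. It has $s^{O(1)}$ factors, and all their complex conjugates have modulus at most $2^{s^{O(1)}2^S}$. So the norm of $\zeta$ is a nonzero integer with at most $s^{O(1)}2^S$ prime divisors. Some prime $p$ with $\log p=O(S+\log s)$ does not divide it. Since $\zeta$ divides its norm in $\mathbb Z[\omega]$, a corresponding $\varphi$ satisfies $\varphi(\zeta)\ne0$. Thus $\varphi$ is injective on $Z$, and in particular faithful.

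If $|V|=m+1$, then $\varphi T$ is bad by Lemma 2. Otherwise, $\varphi T$ is nonzero. Suppose it is a multiple of $\varphi T'$ with $T'\in\mathcal L(\mathcal B)$, and choose a leaf $y$ with $\varphi(T(y))\ne0$. Then $T'(y)\ne0$, and
$$\varphi\big(T'(y)T(x)\big)=\varphi\big(T(y)T'(x)\big)\quad\text{for all leaves }x.$$
Both arguments lie in $Z$, so they are equal. This makes $T$ a multiple of $T'$, a contradiction. The claim follows.

The algorithm guesses $\varphi$ and checks it by brute force. An element of $F$ occupies $s^{O(1)}(m+1)^m$ bits. From now on, all objects are over $F$. The algorithm guesses a word $w$ letter by letter, checks admissibility by maintaining the active set, and runs one of two searches.

⟨Searching for a wide vector⟩ Guess $m+1$ branches, and maintain their rows $r(x_0),\dots,r(x_m)$ up to a guessed level. From there, maintain each difference $r(x_a)-r(x_b)$ along its own guessed branch. Accept if all differences are nonzero after multiplication by $\eta_e$. This search can succeed iff $T_w$ has width greater than $m$, in which case $T_w$ is bad.

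⟨Searching for a narrow bad vector⟩ Along with $w$, guess slices of sizes at most $m$. Maintain the set $G$ of placements reached on these slices, rows $r_1,\dots,r_k\in F^d$ for the current size $k$, and a basis of a subspace $Y\subseteq F^d$. Initially, $k=1$, $r_1=u$, and $Y=0$.

On an inner choice $c$, guess a slice $\sigma\colon k\to k'$ with values $\sigma(a)=f_c(a_0,a_1)$, and guess rows $r'_1,\dots,r'_{k'}$. Update $G$, replace the rows by the new ones, and replace $Y$ by
$$Y'=YM_{c,0}+YM_{c,1}+\operatorname{span}\{r_aM_{c,b}-r'_{a_b}:a\in[k],\ b\in\{0,1\}\}.$$
On the leaf choice $e$, accept if all of the following hold:

- $Y\eta_e=0$;
- the map $\sigma(a)=r_a\eta_e$ is injective and not identically zero;
- for every $\lambda\in F\setminus\{0\}$, the set $G$ has no successor under the slice $\lambda\sigma$.

By induction, $r(x)-r_{\kappa(x)}\in Y$ for each node $x$ on the current level, where $\kappa(x)$ is the index that the guessed slices assign to $x$. So upon acceptance, the guessed slicing denotes $T_w$, and $T_w$ is bad by Lemma 4.

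Conversely, if $T_w$ is bad and has width at most $m$, guess a slicing of it and the rows $r(x_{i,a})$. Then $Y\subseteq\ker\Phi_i$ on every level $i$, and the search accepts.

Both searches use nondeterministic space $s^{O(1)}(m+1)^m$. Savitch's theorem gives the result. □

## 5 PARAMETERIZED VERIFICATION OF QUANTUM CIRCUITS

### 5.1 Circuit Families

A *weighted transducer* with $t$ states, or matrix product operator [2, 7], consists of a row $u'\in K^t$, a column $v'\in K^t$, and $t\times t$ matrices $N_{f,y,x}$ for internal symbols $f$ and bits $x,y$. On vectors with level symbols $f_1,\dots,f_h$, it acts by the matrix
$$U(y,x)=u'\,N_{f_1,y_1,x_1}\cdots N_{f_h,y_h,x_h}\,v'.$$
For instance, $\mathrm H^{\otimes h}$ needs one state, and a staircase of CX gates needs two.

A *circuit family* $C$ is a list of transducers, applied in order. Let $\mathsf P$ be an SWTA, or an LSTA that accepts only vectors, and let $\mathsf Q$ be an LSTA. The triple $\{\mathsf P\}\,C\,\{\mathsf Q\}$ is *valid* if $C$ maps $\mathcal L(\mathsf P)$ into $\mathcal L(\mathsf Q)$. It is *valid up to scaling* if every nonzero output is a multiple of a tree in $\mathcal L(\mathsf Q)$. For unitary families and nonzero inputs, this means validity up to normalization and global phase, as in Example 1.

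### 5.2 The Complexity of Hoare Triples

**Theorem 14.** *Let $C$ consist of transducers with $t_1,\dots,t_L$ states, and let $m=|\mathsf Q|$. Validity and validity up to scaling are decidable in space $(s\,t_1\cdots t_L)^{O(1)}(m+1)^{2m}$. Both problems are*

1. *in **EXPSPACE**, and in **PSPACE** when $m$ and $L$ are bounded;*
2. ***EXPSPACE**-hard for a fixed LSTA $\mathsf P$ and the empty circuit;*
3. ***EXPSPACE**-hard for fixed LSTAs $\mathsf P$ and $\mathsf Q$ and lists of unitary transducers.*

*Proof.* ⟨Upper bound⟩ The image of an SWTA under a transducer is an SWTA with states $Q\times[t]$, root $u\otimes u'$, leaf columns $\eta_e\otimes v'$, and matrices
$$M'_{c,y}=\sum_{x\in\{0,1\}}M_{c,x}\otimes N_{f_c,y,x}.$$
A choice is defined on $(q,j)$ iff it is defined on $q$, and each support $X$ becomes $X\times[t]$. The admissible words are unchanged, and expanding the products shows that $w$ now generates $UT_w$.

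After $L$ such steps, the automaton has size $(s\,t_1\cdots t_L)^{O(1)}$. Theorem 13 gives the space bound and item 1. Item 2 follows from Theorem 8 and item 4 of Lemma 6.

⟨The fixed conditions⟩ Group the qubits into *sites* of three: a token qubit, a data qubit, and an ancilla. For $l\ge2$ sites, $a\in\{0,1\}^l$, and $\varepsilon\in\{\pm1\}^l$, define
$$\psi(a,\varepsilon)=\sum_{i=1}^{l}\varepsilon_i\,|\,0^{i-1}10^{l-i},\ a,\ 0^l\,\rangle,$$
with the three tracks interleaved. Let $\mathsf P$ accept these vectors when all signs are $+1$. Let $\mathsf Q$ accept them when both signs occur.

Both sets are LSTA languages. The choices on the levels of site $i$ select $\varepsilon_i$ and $a_i$. A state either generates zero, or records the position within a site and whether its branch has passed the token. After the token, it remembers the sign selected there and ends with that value. The branch without a token remembers which signs have occurred and counts sites up to two. It may end, with value $0$, only at a site boundary and only if the required condition holds.

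⟨The circuit⟩ Let $M$ decide an **EXPSPACE**-complete language in space $2^{|z|}$. Put $k=|z|+3$ and $N=2^k$. Group the sites into *cells* of $k+|\Theta|$ sites. Decode the data bits of each complete cell into a symbol of $\Theta$, by a fixed surjection from its first $\lceil\log|\Theta|\rceil$ bits. This turns $a$ into a word $u$. For $j\le k$, call the $j$-th ancilla of a cell its $j$-th *mark*.

We use $k$ marking layers. If the token is in the first site of a cell, layer $1$ flips the first mark of that cell and of every second cell after it. For $j>1$, layer $j$ flips the $j$-th mark in the first, third, fifth, and so on, of the cells whose $(j-1)$-th mark is set.

Each layer is carried out by a deterministic automaton with $O(k)$ states that reads a basis state from left to right and ignores the marks that it may flip. So the layer is an involution on basis states and has a transducer with $O(k)$ states. If the ancillas start at zero and the token is in the first site of cell $i$, then after these layers the $k$-th mark is set exactly in the cells $i,i+N,i+2N,\dots$.

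Next comes a diagonal layer. It multiplies a basis state by $-1$ when the token is in the first site of a cell $i$ and one of the following holds:

- $i=1$, and $u$ violates (V1) or (V3);
- $i\ge2$, and $u$ violates (V2) at $i$.

A deterministic automaton of size polynomial in $|z|$ decides this, since it can locate cell $i+N$ as the second cell whose $k$-th mark is set. The layer is thus a unitary transducer of polynomial size. Finally, we repeat the marking layers in reverse order, which clears the marks.

The circuit maps $\psi(a,(1,\dots,1))$ to some $\psi(a,\varepsilon)$. Here $\varepsilon_2=+1$ always, and all signs are $+1$ iff $u$ is valid. So the output lies in $\mathcal L(\mathsf Q)$, exactly or up to scaling, iff $u$ is not valid. The triple therefore holds iff $M$ does not accept $z$. □

### 5.3 Discussion

The postcondition cannot be an arbitrary SWTA, since inclusion between SWTAs is undecidable [2]. It can, however, be the image of an LSTA under a unitary family $C'$, provided $K$ is closed under complex conjugation. In that case, append the adjoint transducers of $C'$ to $C$ in reverse order.

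Our results do not cover families without a finite transducer, such as the exact quantum Fourier transform on arbitrarily many qubits. They are worst-case results, and we have not implemented the algorithms.

## 6 RELATED WORK

*Complexity of LSTAs.* The model, its gate operations, and the first inclusion test are due to Abdulla et al. [1]. Blondin et al. [4] prove **EXPSPACE**-hardness by a reduction from trace inclusion of 1-safe Petri nets, and they rely on [1] for the upper bound. They also settle the acyclic case and prove quadratic lower bounds for individual gates. Our $\mathsf{bit}$ states play the same role as their pairs of states for places. The $\mathsf{reg}$ states, which store $\log b$ bits each, are what yields the exponent $m\log W$.

*Parameterized verification.* Abdulla et al. [2] introduce SWTAs and their transducers. They decide *functional* inclusion, where the two automata are compared on the same word of choices. Chuklanov [6] translates a class of circuit-generating programs into matrix product operators and decides their equivalence, also up to phase. Both approaches compare an output with one designated reference. In Theorem 14, the matching member of the postcondition is existentially quantified. Entailment up to scaling between two LSTAs was introduced by Chen et al. [5].

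*Techniques.* Reading a decision diagram as a word of layers appears in the second-order automata of de Melo and de Oliveira Oliveira [8]. Recognizing incorrect computations to prove exponential-space hardness goes back to Meyer and Stockmeyer [9]. Theorem 12 is in the spirit of the theorem of Restivo and Reutenauer [10] that a language is regular if both it and its complement are supports of rational series. Reduction modulo primes with a norm bound is standard, and it is used for quantum circuits in [6].

## REFERENCES

[1] P. A. Abdulla, Y.-G. Chen, Y.-F. Chen, L. Holík, O. Lengál, J.-A. Lin, F.-Y. Lo, and W.-L. Tsai. Verifying quantum circuits with level-synchronized tree automata. *Proc. ACM Program. Lang.*, 9(POPL), 2025. Technical report arXiv:2410.18540.

[2] P. A. Abdulla, Y.-F. Chen, M. Hečko, L. Holík, O. Lengál, J.-A. Lin, and R. S. Thinniyam. Parameterized verification of quantum circuits. *Proc. ACM Program. Lang.*, 10(POPL), Article 70, 2026. Technical report arXiv:2511.19897.

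[3] L. Babai and P. Frankl. *Linear Algebra Methods in Combinatorics*. University of Chicago, 1992.

[4] M. Blondin, S. C. Khoumsi-Kasmi, G. A. Pérez, and M. Suilen. On the complexity of level-synchronized tree automata for quantum circuit verification. arXiv:2610.25138, 2026.

[5] Y.-F. Chen, K.-M. Chung, M.-H. Hsieh, W.-J. Huang, O. Lengál, J.-A. Lin, and W.-L. Tsai. AutoQ 2.0: From verification of quantum circuits to verification of quantum programs. arXiv:2411.09121, 2024.

[6] P. Chuklanov. Parameterized equivalence checking of quantum circuit generators via weighted automata. arXiv:2611.12049, 2026.

[7] G. M. Crosswhite and D. Bacon. Finite automata for caching in matrix product algorithms. *Phys. Rev. A*, 78:012356, 2008.

[8] A. A. de Melo and M. de Oliveira Oliveira. Second-order finite automata. In *Computer Science Symposium in Russia (CSR)*, 2020.

[9] A. R. Meyer and L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In *13th Symposium on Switching and Automata Theory*, pages 125–129, 1972.

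[10] A. Restivo and C. Reutenauer. On cancellation properties of languages which are supports of rational power series. *J. Comput. Syst. Sci.*, 29(2):153–159, 1984.
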